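\documentclass{amsart}
\usepackage[UKenglish]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Lor}{\mathcal{L}_{\mathrm{or}}}
\newcommand{\Log}{\mathcal{L}_{\mathrm{og}}}
\newcommand{\Lr}{\mathcal{L}_{\mathrm{r}}}
\newcommand{\Tdoag}{T_{\mathrm{doag}}}
\newcommand{\rc}[1]{{#1}^{\mathrm{rc}}}
\newcommand{\dv}[1]{{#1}^{\mathrm{div}}}
\newcommand{\ol}[1]{\overline{#1}}
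\newcommand{\ul}[1]{\underline{#1}}
\DeclareMathOperator{\dcl}{dcl}

\title[Defining convex valuations by one inequality]{Defining convex valuations on ordered fields\\ by one inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Krapp, Kuhlmann and Lehéricy proved that a henselian valuation on an ordered field is definable in the language of ordered rings if its value group is discretely ordered or not closed in its divisible hull, or if its residue field is not closed in its real closure. We give a short proof, valid for all convex valuations, which uses the same inequality in all three cases. We also shorten the proof of their theorem on axiomatising density in definable closures.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Lr$ for the language of rings and $\Lor$ for its expansion by $<$. Krapp, Kuhlmann and Lehéricy show in \cite[Theorem~5.3]{kkl} that a henselian valuation $v$ on an ordered field $(K,<)$ is $\Lor$-definable\footnote{Parameters are allowed in definitions.} in three situations: the value group is discretely ordered, the value group is not closed in its divisible hull, or the residue field is not closed in its real closure. One parameter suffices in the first two. Their proof passes to a Hahn field by the Ax--Kochen--Ershov principle and there computes stabilisers of cuts, following \cite[Proposition~6.5]{jsw}. The simplest proof known to us is that of Dittmann, Jahnke, Krapp and Kuhlmann \cite[Theorem~3.1]{djkk}, which works inside $K$ and applies to all convex valuations. It consists of three separate arguments, two of which again compute stabilisers. For henselian $v$, either condition on the value group is even known to give $\Lr$-definability (cf.\ \cite[Corollary~2]{hong} and \cite[Theorem~A]{link}).

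Our proof needs no stabilisers. We choose a Laurent polynomial $f$ whose values stay outside the valuation ring, or outside its maximal ideal, but come close to it. That ring or ideal is then defined by
\[
\forall y\neq 0\quad x^2<|f(y)|.
\]
For both conditions on the value group, $f$ has the form $Y^n/b+b/Y^n$. For the condition on the residue field, it is a lift of a minimal polynomial. This recovers the theorem in the generality of \cite{djkk}, including the bound on the number of parameters.

The paper is organised as follows. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:density} gives a short proof of the other result singled out as a main one in \cite{kkl}, the axiomatisation theorem \cite[Theorem~4.1]{kkl} (see Theorem~\ref{thm:dense}). Section~\ref{sec:def}, which is independent of Section~\ref{sec:density}, contains our principal contribution, the proof of the definability theorem (see Theorem~\ref{thm:main}), and a comparison with earlier arguments. We close with a question in Section~\ref{sec:questions}.

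\section{Preliminaries on ordered and valued fields}\label{sec:prelim}

We put $\N=\{1,2,\ldots\}$ and $\Log=\{+,0,<\}$, and $\Tdoag$ is the $\Log$-theory of non-trivial divisible ordered abelian groups. An ordered abelian group $G$ is \textbf{discretely ordered} if it has a least positive element. The \textbf{divisible hull} $\dv{G}$ of $G$ and the \textbf{real closure} $\rc{k}$ of an ordered field $k$ carry the order topology.

For a valuation $v$ on a field $K$, the symbols $\OO_v$, $\MM_v$, $vK$ and $Kv$ stand for the valuation ring, its maximal ideal, the value group and the residue field. A bar denotes reduction modulo $\MM_v$. We call $v$ \textbf{definable} if $\OO_v$ is.

A valuation $v$ on an ordered field $(K,<)$ is \textbf{convex} if $\OO_v$ is convex or, equivalently, if for all $x,y\in K$
\begin{equation}\label{eq:convex}
v(x)>v(y)\ \Longrightarrow\ |x|<|y|.
\end{equation}
The field $Kv$ is then ordered in such a way that $\ol{x}<\ol{y}$ implies $x<y$ for $x,y\in\OO_v$ (cf.\ \cite[Section~2.2.2]{engler}).

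Every henselian valuation on $(K,<)$ is convex (cf.\ \cite[Lemma~2.1]{knebusch}). Indeed, for $m\in\MM_v$ the polynomial $Y^2+Y+|m|$ has a zero in $K$ by Hensel's Lemma. So $1-4|m|\geq0$, and taking $m=x/y$ gives \eqref{eq:convex}.

\section{Density in definable closures}\label{sec:density}

To axiomatise density, it is enough to say that every definable set with non-empty interior contains a point of the substructure.

\begin{theorem}[{cf.\ \cite[Theorem~4.1]{kkl}}]\label{thm:dense}
Let $T$ and $\Sigma$ be theories in a language $\LL\supseteq\Log$, where $T\supseteq\Tdoag$ eliminates quantifiers. Then some theory $\Sigma'\supseteq\Sigma$ has the following property: whenever $\MM\subseteq\MM'\models T$ and $\dcl(M;\MM')=M'$,
\[
\MM\models\Sigma'\iff\MM\models\Sigma\text{ and $M$ is dense in $M'$}.
\]
For recursive $T$ and $\Sigma$, the theory $\Sigma'$ can be taken recursive.
\end{theorem}

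\begin{proof}
For each quantifier-free formula $\varphi(\ul{x},z)$, choose a quantifier-free formula $\varphi^\circ(\ul{x})$ expressing, modulo $T$, that $\{z\mid\varphi(\ul{x},z)\}$ contains a non-empty open interval. Let $\Sigma'$ consist of $\Sigma$ and all sentences
\[
\sigma_\varphi\colon\quad\forall\ul{x}\ (\varphi^\circ(\ul{x})\to\exists z\ \varphi(\ul{x},z)).
\]
Quantifier-free formulas with parameters in $M$ have the same truth value in $\MM$ and $\MM'$. So, by quantifier elimination, $\MM$ satisfies all $\sigma_\varphi$ exactly when $M$ meets every $M$-definable subset of $M'$ with non-empty interior. This is equivalent to density, because $\dcl(M;\MM')=M'$ makes every interval $M$-definable.

If $T$ is recursive, we compute $\varphi^\circ$ by searching through the proofs from $T$. As $\varphi$ can be read off from $\sigma_\varphi$, the added sentences then form a recursive set.
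\end{proof}

\begin{remark}
The use of quantifier elimination to pass between $\MM$ and $\MM'$ comes from \cite{kkl}. There, the endpoints of an interval are represented by $0$-definable functions, which are then altered so that they differ away from the origin. Defining the interval itself removes both steps. The further assumptions made there on $T$ and $\Sigma$ are not needed.
\end{remark}

\section{Definable convex valuations}\label{sec:def}

\subsection{$\Lor$-definability}

One construction serves for all cases.

\begin{construction}
For an ordered field $(K,<)$ and $f\in K[Y,Y^{-1}]$, let
\[
B_f=\{x\in K\mid x^2<|f(y)|\text{ for all }y\in K^\times\}.
\]
This set is $\Lor$-definable from the coefficients of $f$.
\end{construction}

\begin{theorem}[{cf.\ \cite[Theorem~5.3]{kkl} and \cite[Theorem~3.1]{djkk}}]\label{thm:main}
A convex valuation $v$ on an ordered field $(K,<)$, in particular a henselian one, is $\Lor$-definable under each of the following conditions.
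\begin{enumerate}
\item\label{c1} $vK$ is discretely ordered.
\item\label{c2} Some element of $\dv{(vK)}\setminus vK$ is a limit point of $vK$.
\item\label{c3} Some element of $\rc{(Kv)}\setminus Kv$ is a limit point of $Kv$.
\end{enumerate}
Under \eqref{c1} or \eqref{c2}, one parameter suffices.
\end{theorem}

\begin{proof}
Assume \eqref{c1} or \eqref{c2}. Then there are $b\in K^{>0}$ and $n\in\N$ with $v(b)\notin n\cdot vK$ such that
\begin{equation}\label{eq:approx}
\text{for each $\delta\in(vK)^{>0}$ there is $y\in K^\times$ with }|nv(y)-v(b)|\leq\delta.
\end{equation}
For \eqref{c1}, let $v(b)$ be the least positive value, $n=2$ and $y=1$. For \eqref{c2}, write the limit point as $v(b)/n$ and take $v(y)$ within $\delta/n$ of it. Put $f=Y^n/b+b/Y^n$. For $y\in K^\times$, the two summands of $f(y)$ have opposite non-zero values, so
\[
v(f(y))=-|nv(y)-v(b)|<0.
\]
Hence $\OO_v\subseteq B_f$ by \eqref{eq:convex}. If $x\notin\OO_v$, then \eqref{eq:approx} with $\delta=-v(x)$ gives $y$ with $v(f(y))\geq v(x)>v(x^2)$, so $x\notin B_f$ by \eqref{eq:convex}. Thus $\OO_v=B_f$, and the only parameter is $b$.

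Assume \eqref{c3}, and let $\alpha$ be such a limit point. Let $f\in\OO_v[Y]$ be a monic lift of its minimal polynomial over $Kv$. Then
\[
v(f(y))\leq0\quad\text{for all }y\in K:
\]
for $y\in\OO_v$ because $\ol{f}$ has no zero in $Kv$, and for $y\notin\OO_v$ because the leading term dominates. Hence $\MM_v\subseteq B_f$ by \eqref{eq:convex}. If $x\notin\MM_v$, then $u=\min\{1,x^2\}$ is a positive unit of $\OO_v$. Since $\ol{f}$ is continuous on $\rc{(Kv)}$ and vanishes at the limit point $\alpha\neq0$, some $y\in\OO_v^\times$ satisfies $|\ol{f}(\ol{y})|<\ol{u}$. Then $|f(y)|<u\leq x^2$, so $x\notin B_f$. Thus $\MM_v=B_f$, and $\OO_v=\{0\}\cup\{x\in K^\times\mid x^{-1}\notin B_f\}$ is definable.
\end{proof}

Clearing denominators leaves one quantifier and one polynomial inequality.

\begin{corollary}\label{cor:formulas}
With $b$, $n$ and $f$ as in the proof above, $\OO_v$ is defined by
\begin{align*}
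&\forall y\ (bx^2y^n<y^{2n}+b^2)&&\text{under \eqref{c1} or \eqref{c2}},\\
&\exists y\ (x^4f(y)^2\leq1)&&\text{under \eqref{c3}}.
\end{align*}
\end{corollary}

\begin{proof}
For $y>0$, the first inequality says that $x^2<|f(y)|=|f(-y)|$. It is trivial for $y=0$, and for $y<0$ it follows from the inequality for $-y$. So the first formula defines $B_f=\OO_v$. The second formula holds for $x=0$ and whenever $x^{-1}\notin B_f$, hence on $\OO_v$. Conversely, it implies $2v(x)\geq-v(f(y))\geq0$.
\end{proof}

\begin{example}
Let $v$ be convex. If $vK=\Z$ or $vK=\Z[\frac13]$, and $t>0$ has value $1$, then $\OO_v$ is defined by $\forall y\ (tx^2y^2<y^4+t^2)$. If $Kv=\Q$, it is defined by $\exists y\ (x^4(y^2-2)^2\leq1)$.
\end{example}

\subsection*{Comparison to earlier proofs}

The proof of Theorem~\ref{thm:main} uses only the ultrametric inequality, the compatibility of $v$ with the ordering and the continuity of polynomials. Hahn fields and the Ax--Kochen--Ershov principle were already removed in \cite[Theorem~3.1]{djkk}, so we compare with that proof.

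For the value group, \cite{djkk} has two arguments. Condition \eqref{c1} is settled by the quantifier-free definition $|x^2/b|<1$ of $\MM_v$, from which we take the idea of squaring $x$. For condition \eqref{c2}, the set $S_b=\{x\geq0\mid x^n<b\}$ is introduced and described in terms of $v$, and the elements $y$ with $y^4S_b\subseteq S_b$ are then determined. Here the identity $v(f(y))=-|nv(y)-v(b)|$ replaces both arguments.

The larger saving is for the residue field. In \cite{djkk} one isolates $\alpha$ from the other zeros of $\ol{f}$ in an interval on which $\ol{f}$ changes sign once. One also needs, for every small $\varepsilon>0$, two points of $Kv$ in this interval at distance $\varepsilon$ at which $\ol{f}$ has opposite signs. After normalising the sign and lifting the interval, one forms its subset $S$ on which $f$ is negative and determines all $y$ with $y+S\subseteq S$, with checks at both endpoints. None of these steps occurs above. Only $|f|$ matters, and since $f$ is monic, $y$ need not be confined to an interval.

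The individual ingredients are known. Choosing $b$ with $v(b)$ close to, but not in, $n\cdot vK$ is common to \cite{kkl,link,djkk}. The fact that $z\pm z^{-1}$ has negative value whenever $v(z)\neq0$ is familiar from Kochen's operator \cite{kochen}. That a monic polynomial without residual zeros takes no value in $\MM_v$ is a standard tool for $\Lr$-definitions (cf.\ \cite[Lemma~2.1]{fehm}, which builds on \cite{ak}). Our observation is that, under the hypotheses of Theorem~\ref{thm:main}, the values of these functions already mark the edge of $\OO_v$ or $\MM_v$ in the ordering.

\section{Open questions}\label{sec:questions}

Under condition \eqref{c3} of Theorem~\ref{thm:main}, our definition uses the coefficients of $f$ as parameters. If $Kv$ is moreover dense in its real closure, no parameter is needed by \cite[Corollary~3.2]{djkk}. Our argument does not decide the following.

\begin{question}
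Does one parameter suffice to define, in the language $\Lor$, every convex valuation whose residue field is not closed in its real closure?
\end{question}

\end{document}
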